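\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{lem}{\textsc{Lemma}}
\newtheorem{prp}{\textsc{Proposition}}
\newtheorem{cor}{\textsc{Corollary}}
\allowdisplaybreaks

\title{Uniform sharp deviations for the Ewens--Pitman sampling model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_{l,n}$ count the blocks of size $l$ in the Ewens--Pitman partition of $n$ elements, with parameters $\alpha\in(0,1)$ and $\theta>-\alpha$. Favaro and Feng found the exponential decay rate of the tail of $M_{l,n}$ for fixed $l$ and $\theta$. We determine $\P[M_{l,n}=k]$ itself, up to a factor $1+o(1)$ as $n-lk\to\infty$, uniformly in $k$, in $l$, and in $\theta$ bounded away from $-\alpha$. The same holds for the joint law of any fixed finite family of counts. We deduce exact tail asymptotics on all moderate and large deviation scales. We also prove a concentration inequality with the optimal constant, answering a question of Bercu and Favaro, and a large deviation principle for all the counts jointly. Finally we condition on an initial sample of size $n$ with $j$ blocks and draw $m$ further observations. A fixed initial sample changes large deviation probabilities by an explicit factor of order $m^{j-n}$. A growing one leaves the rate function unchanged if and only if $\theta+n=o(m)$, which settles a conjecture of Favaro and Feng.
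\end{abstract}

\section{Introduction}

This paper concerns the block sizes of the random partition generated by the Ewens--Pitman sampling model of Pitman \cite{Pit95}. Fix $\alpha\in(0,1)$, $\theta>-\alpha$ and a nonatomic probability measure $\nu$ on a Polish space. Draw $X_1$ from $\nu$. When $X_1,\dots,X_n$ show the distinct values $X_1^*,\dots,X_j^*$ with multiplicities $n_1,\dots,n_j$, draw $X_{n+1}$ from
\begin{equation}\label{predict}
\frac{\theta+j\alpha}{\theta+n}\,\nu+\sum_{i=1}^j\frac{n_i-\alpha}{\theta+n}\,\delta_{X_i^*}.
\end{equation}
Ties among $X_1,\dots,X_n$ split $\{1,\dots,n\}$ into $K_n$ blocks, of which $M_{l,n}$ have size $l$. Write $(x)_{(n)}=x(x+1)\cdots(x+n-1)$ and
\[
\beta=\frac\theta\alpha,\qquad C_\theta=\frac{\Gamma(\theta+1)}{\alpha\Gamma(\beta+1)},\qquad p_l=\frac{\alpha(1-\alpha)_{(l-1)}}{l!},
\]
so that $\sum_{l\ge1}p_lz^l=1-(1-z)^\alpha$. Pitman's sampling formula states that, for $\sum_l lm_l=n$ and $K=\sum_l m_l$,
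\begin{equation}\label{psf}
\P[M_{l,n}=m_l\text{ for all }l]=C_\theta\frac{n!\,\Gamma(\beta+K)}{\Gamma(\theta+n)}\prod_{l}\frac{p_l^{m_l}}{m_l!}.
\end{equation}

The counts typically have order $n^\alpha$. Let $f_\alpha$ be the density with Laplace transform $e^{-w^\alpha}$. The Mittag-Leffler density $h_\alpha(x)=\alpha^{-1}x^{-1-1/\alpha}f_\alpha(x^{-1/\alpha})$ extends to a bounded, continuous and strictly positive function on $[0,\infty)$. Almost surely $n^{-\alpha}K_n\to S_{\alpha,\theta}$ and $n^{-\alpha}M_{l,n}\to p_lS_{\alpha,\theta}$, where $S_{\alpha,\theta}$ has density $\alpha C_\theta x^\beta h_\alpha(x)$. See Pitman \cite{Pit06} for these facts. When $l$ grows with $n$, Kuba and Panholzer \cite{KP} and Banderier et al.\ \cite{BKW} identified a mixed Poisson limit at $l\asymp n^{\alpha/(1+\alpha)}$, and Garza and Wang \cite{GW} obtained second-order fluctuations. Maller and Shemehsavar \cite{MS} treat sums of counts over macroscopic sizes, and Bercu et al.\ \cite{BCDF} prove central limit theorems when $\theta$ is proportional to $n$.

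Large deviations were first studied by Feng and Hoppe \cite{FH}, for $K_n$. Favaro and Feng \cite{FF} then proved that, for fixed $l$ and $\theta$, $n^{-1}M_{l,n}$ satisfies a large deviation principle with speed $n$ and rate function
\begin{equation}\label{rate}
I_l^\alpha(x)=\sup_\lambda\{\lambda x+\log R(\lambda)\}.
\end{equation}
Here $R(\lambda)=1$ for $\lambda\le0$, while for $\lambda>0$ it is the root in $(0,1)$ of $(1-R)^\alpha=(e^\lambda-1)p_lR^l$. (In the notation of \cite{FF}, $R=(1-l\epsilon_0)/(1-(l-\alpha)\epsilon_0)$.) Moderate deviation principles for $K_n$ and $M_{l,n}$ are due to Favaro et al.\ \cite{FFG}. All these results concern logarithms of probabilities. For $K_n$ more is known. Bercu and Favaro \cite{BF} proved a concentration inequality, and Peng and Zhou \cite{PZ} obtained precise large and moderate deviations for fixed $\theta$ by the saddle point method. These two papers are the closest to ours. Neither proves a result on $M_{l,n}$, and \cite{BF} lists as open problems a concentration inequality for $M_{l,n}$ and the joint deviations of $K_n$ and $M_{l,n}$.

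In this paper we determine the law of $M_{l,n}$ up to a factor $1+o(1)$. Theorem \ref{main} does so uniformly in the value $k$, the block size $l$ and the parameter $\theta$, and it also covers the joint law of finitely many counts. It assumes only that $\theta$ stays away from $-\alpha$ and that $n-lk\to\infty$; when $n-lk$ is bounded, the probability is an explicit sum with boundedly many terms. For example, when $l$ and $\theta$ are fixed and $x=k/n$ stays in a compact subset of $(0,1/l)$, we obtain
\[
\P[M_{l,n}\ge k]\sim c(x)\,n^{\theta/\alpha-\theta-1/2}e^{-nI_l^\alpha(x)}
\]
with an explicit $c(x)$. The same formula remains valid whenever $k/n^\alpha\to\infty$ and $n-lk\to\infty$, except for a parity correction when $l=1$ and $n-k=O(n^{1/3})$. We also prove the concentration inequality asked for in \cite{BF}, and a joint large deviation principle that relates the rate functions of $K_n$ and $M_{l,n}$, a point left open in \cite{FF}.

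We then turn to the number $M_{l,m}^{(n)}$ of blocks of size $l$ in $(X_1,\dots,X_{n+m})$, given $(X_1,\dots,X_n)$. In Bayesian species sampling its conditional law is the posterior law of the number of species that will have been seen $l$ times; see Favaro et al.\ \cite{FLP}. It is shown in \cite{FF} that a fixed initial sample does not affect the rate function as $m\to\infty$, and conjectured that a growing one does. We compute the exact effect of a fixed sample, and we show that the rate function changes precisely when $(\theta+n)/m$ does not tend to zero.

Our starting point, the representation of \eqref{psf} through conditioned independent variables, is classical \cite[Chapter 1]{Pit06}. So is the analysis of coefficients of large powers \cite[Chapters VIII and IX]{FS}. The work lies in making the estimates uniform when the saddle point approaches the singularity or the origin, while the function being raised to a power varies with $l$.

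Section 2 contains the unconditional results and Section 3 the conditional ones. Section 4 discusses their statistical meaning and their limits.

\section{Sharp large deviations for $M_{l,n}$}

Throughout, $\alpha\in(0,1)$ and $\theta_0\in(-\alpha,0]$ are fixed, and $\theta\ge\theta_0$. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $c\le a/b\le C$, where $c,C$ denote positive constants that may change from line to line. Asymptotic statements are made along arbitrary sequences of the parameters, which is the same as uniformity. In proving them we may therefore pass to subsequences.

Let $A$ be a finite nonempty set of positive integers and let $(k_l)_{l\in A}$ be nonnegative integers. Set
\[
N=n-\sum_{l\in A}lk_l,\qquad t=\beta+\sum_{l\in A}k_l,\qquad p_A=\sum_{l\in A}p_l,
\]
\[
g(z)=(1-z)^\alpha+\sum_{l\in A}p_lz^l=1-\sum_{j\notin A}p_jz^j .
\]
The coefficient of $z^N$ in a series $F$ is denoted by $[z^N]F$.

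\begin{lem}\label{exact}
For $N\ge1$,
\[
\P[M_{l,n}=k_l,\ l\in A]=C_\theta\frac{n!\,\Gamma(t+1)}{\Gamma(\theta+n)}\,G(t,N)\prod_{l\in A}\frac{p_l^{k_l}}{k_l!},
\]
where
\[
G(t,N)=\sum_{h=1}^N\frac{(t+1)_{(h-1)}}{h!}[z^N](1-g)^h=\frac1t[z^N]g^{-t},
\]
the last expression being read by continuity at $t=0$. For $N=0$ the formula holds with $G(t,0)=1/t$.
\end{lem}

\begin{proof}
Sum \eqref{psf} over the counts $m_j$, $j\notin A$, with $\sum m_j=h$ and $\sum jm_j=N$. The products $\prod_{j\notin A}p_j^{m_j}/m_j!$ add up to $[z^N](1-g)^h/h!$, and $\Gamma(\beta+K)=\Gamma(t+h)$. Then sum over $h$.
\end{proof}

Write $-\log g(z)=\sum_jq_jz^j$. Comparing coefficients gives $0\le q_j\le\alpha/j$ for all $j$, and $q_j\ge p_j$ for $j\notin A$. For $r\in(0,1)$ put
\[
s=1-r,\qquad \eta=\frac{s^\alpha}{g(r)}\le1,\qquad \kappa_a(r)=\sum_jj^aq_jr^j=-\delta^a\log g(r),
\]
where $\delta=z\,d/dz$. The function $\kappa_1$ increases from $0$ to $\infty$. For $t>0$ let $Z_j$ be independent Poisson variables with means $\mu_j=tq_jr^j$, and let $Y_t=\sum_jjZ_j$. Then $Y_t$ has mean $t\kappa_1$, variance $\sigma^2=t\kappa_2$ and generating function $(g(r)/g(rz))^t$. Hence
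\begin{equation}\label{tilt}
[z^N]g^{-t}=r^{-N}g(r)^{-t}\,\P[Y_t=N].
\end{equation}
The next lemma gives estimates whose constants depend on $A$ only through its cardinality $|A|$.

\begin{lem}\label{est}
Let $r\in[r_1,1)$ for a fixed $r_1>0$, let $|A|$ be fixed, and let $\psi(x)=\min(x^2,|x|^\alpha)$.

\emph{(a)} For $a=1,2,3$ and $|\phi|\le\pi$,
\[
g(r)\asymp p_A+s^\alpha,\qquad \kappa_a(r)\asymp\eta s^{-a},\qquad \Re g(re^{\ii\phi})-g(r)\ge c\,s^\alpha\psi(\phi/s).
\]

\emph{(b)} Suppose that $\xi=t\eta\to\infty$. Then $\max_h\P[Y_t=h]\le C/\sigma$. If moreover $N=t\kappa_1+O(1/s)$, and $V$ is an integer-valued variable independent of $Y_t$ with $\E|V|=O(1/s)$, then $\sqrt{2\pi}\,\sigma\,\P[Y_t+V=N]\to1$.
\end{lem}

\begin{proof}
Clearly $\max(p_A,s^\alpha)\le g(r)\le p_A+s^\alpha$. We have
\[
\Re g(re^{\ii\phi})-g(r)=\sum_{j\notin A}p_jr^j(1-\cos j\phi),\qquad -\delta^ag(r)=\sum_{j\notin A}j^ap_jr^j,
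\]
and $p_j\asymp j^{-1-\alpha}$. Let $L=1/\max(s,|\phi|)$, so that $s^\alpha\psi(\phi/s)=\phi^2L^{2-\alpha}$. If $L\ge4|A|+4$, at least $L/4$ integers $j\in(L/2,L]$ lie outside $A$, and for them $r^j\ge c$ and $1-\cos j\phi\ge j^2\phi^2/3$. Otherwise choose consecutive integers $j,j+1\le2|A|+2$ outside $A$, and use $2-\cos j\phi-\cos(j+1)\phi\ge\sin^2(\phi/2)$. In both cases the first sum is at least $c\phi^2L^{2-\alpha}$. The same indices, with $\phi=0$, show that the second sum is at least $cs^{\alpha-a}$. It is also at most $C\sum_jj^{a-1-\alpha}e^{-js}\le Cs^{\alpha-a}$. Thus $\gamma_a=-\delta^ag(r)/g(r)\asymp\eta s^{-a}$. Since $\eta\le1$ and
\[
\kappa_1=\gamma_1,\qquad\kappa_2=\gamma_2+\gamma_1^2,\qquad\kappa_3=\gamma_3+3\gamma_1\gamma_2+2\gamma_1^3,
\]
this proves (a).

By (a), $\sigma\asymp\sqrt\xi/s$ and $t\kappa_3/\sigma^3\asymp\xi^{-1/2}$. So the characteristic function of $(Y_t-t\kappa_1)/\sigma$ tends pointwise to $e^{-u^2/2}$. Using $1+\eta x\ge(1+x)^\eta$ for $x\ge0$, we also get
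\begin{equation}\label{cf}
|\E e^{\ii\phi Y_t}|\le(1+c\eta\psi(\phi/s))^{-t}\le(1+c\psi(\phi/s))^{-\xi}.
\end{equation}
In the variable $u=\sigma\phi$, this is at most $e^{-cu^2}$ when $|\phi|\le s$. Its integral in $u$ over the range $|\phi|>s$ is at most $C\sqrt\xi\int_1^\infty(1+cx^\alpha)^{-\xi}dx$, which tends to $0$. Fourier inversion now gives
\[
\sup_h\left|\sqrt{2\pi}\,\sigma\,\P[Y_t=h]-e^{-(h-t\kappa_1)^2/2\sigma^2}\right|\to0 .
\]
As $1/s=o(\sigma)$, part (b) follows by conditioning on $V$.
\end{proof}

We can now state the main result. Its proof has three parts. The first treats the mixed Poisson range, the second a saddle point away from the origin, and the third a saddle point tending to the origin.

\begin{thm}\label{main}
Let $A$ be either a fixed finite nonempty set, or a singleton $\{l\}$ with $l$ free to vary. Let $n$, $(k_l)_{l\in A}$ and $\theta\ge\theta_0$ vary in any way such that $N\to\infty$, and set $y=t/(1+p_AN^\alpha)$.

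\emph{(i)} If $y$ stays bounded, then
\[
\P[M_{l,n}=k_l,\ l\in A]\sim\frac{n!\,N^{\theta-1}}{\Gamma(\theta+n)}\,
\E\left[\prod_{l\in A}e^{-p_lN^\alpha S_{\alpha,\theta}}\frac{(p_lN^\alpha S_{\alpha,\theta})^{k_l}}{k_l!}\right].
\]

\emph{(ii)} If $y\to\infty$, let $r\in(0,1)$ solve $t\kappa_1(r)=N$, and let $d$ be the least positive integer outside $A$. Then
\[
\P[M_{l,n}=k_l,\ l\in A]\sim C_\theta\frac{n!\,\Gamma(t)}{\Gamma(\theta+n)}\,
\frac{\chi}{r^Ng(r)^t\sqrt{2\pi t\kappa_2(r)}}\prod_{l\in A}\frac{p_l^{k_l}}{k_l!},
\]
where $\chi=\sum_{\zeta^d=1}\zeta^{-N}(g(r)/g(\zeta r))^t$. For $A=\{l\}$ we have $\chi\sim\chi_l$, with
\begin{equation}\label{chi}
\chi_1=1+(-1)^Ne^{-(2-\alpha)Nr/3},\qquad \chi_l=1\quad(l\ge2).
\end{equation}
\end{thm}

\begin{proof}
\emph{First part: $y$ bounded.} Put $\omega=p_AN^\alpha$, so that $(t+1)/(1+\omega)$ is bounded. In this part $r=e^{-1/N}$. We parametrize the circle $|z|=r$ by $z=e^{-w/N}$, with $w=1+\ii v$ and $|v|\le\pi N$. Then $|1-z|\asymp|w|/N$ and $|g(z)|\ge g(r)$. Applying $\delta^2$ to $g^{-t}$ gives
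\[
N^2G(t,N)=[z^N]\left\{-\delta^2(1-z)^\alpha+(t+1)\frac{(\delta g)^2}{g}\right\}g^{-t-1}-\sum_{l\in A}l^2p_l[z^{N-l}]g^{-t-1}.
\]
With $\Psi_N=(g(r)/g(z))^{t+1}$, Cauchy's formula turns this into
\begin{equation}\label{cauchy}
N^{1+\alpha}g(r)^{t+1}G(t,N)=\frac1{2\pi}\int_{-\pi N}^{\pi N}F_N(w)e^w\,dv-\varepsilon_N,
\end{equation}
where
\[
F_N(w)=N^{\alpha-2}\left\{-\delta^2(1-z)^\alpha+(t+1)\frac{(\delta g)^2}{g}\right\}\Psi_N
\]
and, by \eqref{tilt},
\[
0\le\varepsilon_N\le C\sum_{l\in A,\ l\le N}(l/N)^{1-\alpha}\max_h\P[Y_{t+1}=h].
\]
If the elements of $A$ stay bounded, then $\varepsilon_N\to0$. If $A=\{l\}$ with $l\to\infty$, then $g(r)\to0$, while $|g(re^{\ii\phi})|$ stays away from $0$ for each $\phi\ne0$ by Lemma \ref{est}(a). Since $t+1\ge1+\theta_0/\alpha>0$, bounded convergence gives
\[
\max_h\P[Y_{t+1}=h]\le\frac1{2\pi}\int_{-\pi}^\pi\left|\frac{g(r)}{g(re^{\ii\phi})}\right|^{t+1}d\phi\to0 .
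\]
So $\varepsilon_N\to0$ in this case too.

Fix $v$. Since $lp_l\le\alpha$ and $|1-z^l|\le l|1-z|$, we have
\begin{equation}\label{local}
N^\alpha g(z)=\omega+w^\alpha+o(1),\qquad N^{\alpha-1}\delta g(z)=-\alpha w^{\alpha-1}+o(1).
\end{equation}
Let $\Psi(w)=((\omega+1)/(\omega+w^\alpha))^{t+1}$. As $\Re w^\alpha\ge1$ and $(t+1)/(1+\omega)$ is bounded, we get $|\Psi|\le1$ and $\Psi_N/\Psi\to1$. Therefore $F_N(w)-F(w)\to0$, where
\[
F(w)=\left\{\alpha(1-\alpha)w^{\alpha-2}+\frac{(t+1)\alpha^2w^{2\alpha-2}}{\omega+w^\alpha}\right\}\Psi(w)=-\frac{d}{dw}\left[\alpha w^{\alpha-1}\Psi(w)\right].
\]
We claim that $|F_N|+|F|\le C|w|^{\alpha-2}$. We have $|\Psi_N|\le1$, $|\delta^2(1-z)^\alpha|\le C|1-z|^{\alpha-2}$ and $|\delta g|\le C|1-z|^{\alpha-1}$. So for $F_N$ it is enough to bound
\[
(t+1)\frac{|w|^\alpha|\Psi_N|}{N^\alpha|g(z)|}.
\]
For $|v|\le1$ this is at most $C(t+1)/(1+\omega)$. For $|v|\ge1$, Lemma \ref{est}(a) gives $|g(z)|\ge g(r)(1+x)$ with $x=c|w|^\alpha/(N^\alpha g(r))$. The expression is then at most $c^{-1}(t+1)x(1+x)^{-t-2}\le c^{-1}$, by Bernoulli's inequality. The same argument applies to $F$, because $\Re w^\alpha\ge1+c|w|^\alpha$ for $|v|\ge1$. The claim follows. Since $|w|^{\alpha-2}$ is integrable in $v$, the right-hand side of \eqref{cauchy} equals $(2\pi)^{-1}\int_{\mathbb R}F(w)e^wdv+o(1)$.

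To evaluate this integral, note that $u\mapsto\alpha xu^{-1-\alpha}h_\alpha(xu^{-\alpha})$ is the stable density with Laplace transform $e^{-xw^\alpha}$. Differentiating in $w$ gives
\[
\int_0^\infty e^{-wu}u^{-\alpha}h_\alpha(xu^{-\alpha})\,du=w^{\alpha-1}e^{-xw^\alpha}.
\]
Let $T$ be a gamma variable with shape $t+1$ and rate $1+\omega$. Then $\Psi(w)=\E e^{T(1-w^\alpha)}$. Hence $F$ is the Laplace transform of the continuous function $u\mapsto\alpha u^{1-\alpha}\E[e^Th_\alpha(Tu^{-\alpha})]$. By inversion at $u=1$,
\[
\frac1{2\pi}\int_{\mathbb R}F(w)e^w\,dv=\alpha\E[e^Th_\alpha(T)].
\]
This stays away from zero, because $\E T$ is bounded and $h_\alpha$ is continuous and positive on $[0,\infty)$. Finally, \eqref{local} at $w=1$ gives $g(r)^{t+1}\sim((1+\omega)/N^\alpha)^{t+1}$. We conclude that
\[
G(t,N)\sim\frac{\alpha N^{\alpha t-1}}{\Gamma(t+1)}\int_0^\infty x^te^{-\omega x}h_\alpha(x)\,dx .
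\]
Inserting this in Lemma \ref{exact} proves (i).

\emph{Second part: $y\to\infty$ and $r$ bounded away from $0$.} From now on $t\kappa_1(r)=N$. By Lemma \ref{exact} and \eqref{tilt}, statement (ii) amounts to
\begin{equation}\label{llt}
\P[Y_t=N]\sim\frac{\chi}{\sqrt{2\pi}\,\sigma}.
\end{equation}
Lemma \ref{est}(a) gives $Ns\asymp\xi$, and then
\[
\xi\asymp\frac{ts^\alpha}{p_A+s^\alpha}\asymp\frac{t\xi^\alpha}{\omega+\xi^\alpha}.
\]
Thus $t\asymp\omega\xi^{1-\alpha}+\xi$ and $y\le C(\xi^{1-\alpha}+\xi)$, so $\xi\to\infty$. Since $d\le|A|+1$, the bound \eqref{cf} shows that the terms of $\chi$ with $\zeta\ne1$ tend to $0$. Hence $\chi\to1$, and \eqref{llt} follows from Lemma \ref{est}(b) with $V=0$. Also $\chi_1\to1$, as $Nr\to\infty$.

\emph{Third part: $y\to\infty$ and $r\to0$.} We may assume that $d$ is constant. We have $q_j=0$ for $j<d$, $q_d=p_d$, and $q_j\le1$ for all $j$. Therefore
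\[
N=d\mu_d(1+O(r)),\qquad\sigma^2=d^2\mu_d(1+O(r)),\qquad\mu_j\le CNr^{j-d}.
\]
Let $W=Y_t-dZ_d$ and $\mathcal C=\{W\equiv N\bmod d\}$. Averaging over the $d$-th roots of unity gives $\P[\mathcal C]=\chi/d$. This probability may be very small, so we bound it from below. Choose $j^*\notin A$ with $j^*\equiv1\bmod d$ and $d<j^*\le(|A|+1)d+1$. Then $\mu_{j^*}\ge cr^{j^*-d}$. Conditioning on all the variables except $Z_{j^*}$ gives
\begin{equation}\label{residue}
\P[\mathcal C]\ge\min_a\P[Z_{j^*}\equiv a\bmod d]\ge c\min(1,\mu_{j^*})^{d-1}\ge cr^{C}.
\end{equation}
Next fix $K>0$ and take $\lambda=\pm KN^{-1/2}\log(1/r)$. For large $N$ we have $e^{|\lambda|}\le r^{-1/(2d+2)}$, and so
\[
\log\E e^{\lambda(W-\E W)}\le\lambda^2\sum_{j>d}j^2\mu_je^{|\lambda|j}\le C\lambda^2Nr^{1/2}=CK^2r^{1/2}\log^2(1/r)\to0 .
\]
For each $\epsilon>0$ it follows that $\P[|W-\E W|>\epsilon\sqrt N]=O(r^{K\epsilon})$. By \eqref{residue}, this is $o(\P[\mathcal C])$ once $K$ is large.

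The event $Y_t=N$ occurs exactly when $\mathcal C$ occurs and $Z_d=\mu_d-(W-\E W)/d$. By Stirling's formula, $\sqrt{2\pi\mu_d}\,\P[Z_d=h]$ is bounded in $h$, and it equals $1+O(\epsilon^2)+o(1)$ for $|h-\mu_d|\le\epsilon\sqrt N$. Conditioning on $W$ and letting $\epsilon\downarrow0$, we obtain $\P[Y_t=N]\sim\P[\mathcal C]/\sqrt{2\pi\mu_d}$, which is \eqref{llt}. We record that $\max_h\P[Y_t=h]\le\max_h\P[Z_d=h]\le C/\sigma$ here as well.

If $A=\{l\}$ with $l\ge2$, then $d=1$ and $\chi=1$. If $A=\{1\}$, then $d=2$ and $\chi=1+(-1)^N\exp(-2\sum_{j\text{ odd}}\mu_j)$. Here $2\sum_{j\text{ odd}}\mu_j\sim2tp_3r^3\sim(p_3/p_2)Nr$, and $p_3/p_2=(2-\alpha)/3$. This proves \eqref{chi}.
\end{proof}

Every sequence of parameters has a subsequence along which either (i) applies, or (ii) applies, or $N$ is constant. In the last case Lemma \ref{exact} is a sum with a fixed number of terms. So no range of $k$, $l$ or $\theta\ge\theta_0$ is left out. For fixed $\theta$ and $k$, and $l\asymp n^{\alpha/(1+\alpha)}$, part (i) reduces to the mixed Poisson limit of \cite{KP,BKW}.

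We now take $A=\{l\}$ and express part (ii) through the rate function. The substitution $r=R(\lambda)$ in \eqref{rate} gives $e^\lambda=g(r)/(p_lr^l)$, so for $0<x\le1/l$,
\[
I_l^\alpha(x)=\sup_{0<r<1}\left\{x\log\frac{g(r)}{p_lr^l}+\log r\right\}.
\]
In particular $I_l^\alpha(1/l)=-l^{-1}\log p_l$. The expression in braces is concave in $\log r$. For $x<1/l$ it is largest at the unique $r=r(x)$ with $x(l+\kappa_1(r))=1$, that is,
\begin{equation}\label{saddle}
\frac{x}{g(r)}=\frac{(1-r)^{1-\alpha}}{l-(l-\alpha)r}.
\end{equation}
At this point
\[
(I_l^\alpha)'(x)=\log\frac{g(r)}{p_lr^l}=-\log(1-\eta),\qquad (I_l^\alpha)''(x)=\frac1{x^3\kappa_2(r)} .
\]
The following is the analogue for $M_{l,n}$ of the Bahadur--Rao theorem \cite{BR}, and of the results of \cite{PZ} for $K_n$.

\begin{cor}\label{BRcor}
Fix $\theta>-\alpha$. Let $n$, $l$ and $k$ vary so that $N=n-lk\to\infty$ and $k/(1+p_lN^\alpha)\to\infty$. Put $x=k/n$ and $r=r(x)$. Then
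\begin{align*}
\P[M_{l,n}=k]&\sim C_\theta\,\chi_l\,n^{\beta-\theta-1/2}\left(\frac{(1-r)^{1-\alpha}}{l-(l-\alpha)r}\right)^{\beta}\sqrt{\frac{(I_l^\alpha)''(x)}{2\pi}}\;e^{-nI_l^\alpha(x)},\\
\P[M_{l,n}\ge k]&\sim\frac{\P[M_{l,n}=k]}{1-e^{-(I_l^\alpha)'(x)}} .
\end{align*}
For fixed $l$ the hypotheses say that $k/n^\alpha\to\infty$ and $n-lk\to\infty$.
\end{cor}

\begin{proof}
For $\tau$ between $k$ and $t=k+\beta$, let $r_\tau$ solve $\tau\kappa_1(r_\tau)=N$. Then $r_k=r(x)$ and $d\log r_\tau/d\tau=-\kappa_1/(\tau\kappa_2)$. Uniformly in $l$ and $r\in(0,1)$ we have
\[
\kappa_1/\kappa_2\le C(1-r),\qquad\kappa_3/\kappa_2\le C/(1-r),\qquad\kappa_1^2\le\kappa_2 .
\]
The first two bounds follow from Lemma \ref{est}(a) for $r\ge1/2$, and from $\kappa_a\asymp r^d$ for $r\le1/2$. The third holds because $\kappa_2=\gamma_2+\kappa_1^2$. So the logarithms of $r_\tau$, $1-r_\tau$, $g(r_\tau)$ and $\kappa_2(r_\tau)$ have derivatives $O(1/k)$ in $\tau$. Moreover, the derivative of $-\tau\log g(r_\tau)-N\log r_\tau$ is $-\log g(r_\tau)$. Thus replacing $r_t$ by $r_k$ changes $r^{-N}g(r)^{-t}$, $\kappa_2$, $\eta$ and $\chi_l$ by factors $1+o(1)$. The first formula now follows from Theorem \ref{main}(ii), Stirling's formula, \eqref{saddle}, and the identity $p_l^kr_k^{-N}g(r_k)^{-k}=e^{-nI_l^\alpha(x)}$.

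For the tail we take $r=r_t$. Let $Y_i'$ be a copy of $Y_i$ independent of $Y_t$, with $Y_0'=0$. Lemma \ref{exact} and \eqref{tilt} give
\begin{equation}\label{ratio}
\frac{\P[M_{l,n}=k+i]}{\P[M_{l,n}=k]}=\frac{(t)_{(i)}}{(k+1)_{(i)}}\,(1-\eta)^i\,\frac{\P[Y_t+Y_i'+li=N]}{\P[Y_t=N]} .
\end{equation}
The first factor is $e^{O(i/k)}$, and the last is at most $C/\chi_l$. We must show that the sum over $i\ge0$ is asymptotic to $1/\eta$.

Suppose first that $\eta\to1$. The terms with $i\ge1$ add up to at most $C(1-\eta)/\chi_l$. This tends to $0$: for $l\ge2$ because $\chi_l=1$, and for $l=1$ because $1-\eta=O(r)$ and $\chi_1\ge c\min(1,Nr)$.

Suppose next that $1-\eta\ge c$, that is, $p_lr^l\ge cg(r)$. Then $r$ is bounded away from $0$, and $k\eta\sim\xi\to\infty$ by the second part of the proof of Theorem \ref{main}. Also $l/\eta\le Clp_ls^{-\alpha}\le C/s$. Fix $K>0$. For $i\le K/\eta$ we have $\E[Y_i'+li]=i(\kappa_1+l)=O(1/s)$. By Lemma \ref{est}(b), the first and last factors in \eqref{ratio} tend to $1$ uniformly over such $i$. The remaining terms add up to at most $Ce^{-K/2}/\eta$. Letting $K\to\infty$ completes the proof.
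\end{proof}

For $l=1$ and $N=o(n)$ we have $Nr\asymp N^{3/2}n^{-1/2}$. So the parity of $n-k$ affects the leading term exactly when $n-k=O(n^{1/3})$.

Our next result holds at every sample size. Its proof follows the plan used for $K_n$ in \cite{BF}: bound the moment generating function at $\theta=0$, then change measure. The bound itself comes from locating the zeros of
\begin{equation}\label{D}
D(z)=(1-z)^\alpha-(e^\lambda-1)p_lz^l=1-e^\lambda p_lz^l-\sum_{j\ne l}p_jz^j .
\end{equation}

\begin{prp}\label{conc}
Let $\theta>-\alpha$ and $1\le k\le n/l$. Put $k^*=n-(l-1)k$ if $\theta\ge0$, and $k^*=k$ if $\theta<0$. Then
\[
\P[M_{l,n}\ge k]\le l\,C_\theta\frac{\Gamma(n)\Gamma(\beta+k^*)}{\Gamma(n+\theta)\Gamma(k^*)}\,e^{-nI_l^\alpha(k/n)},
\]
with equality when $n=lk$. For $\theta=0$ the factor before the exponential is $l/\alpha$.
\end{prp}

\begin{proof}
Let $\theta=0$ and $\lambda>0$. By \eqref{psf}, $\alpha\E e^{\lambda M_{l,n}}=n[z^n](-\log D)$, which is minus the residue of $z^{-n}D'/D$ at $0$. The function $D$ is analytic off the cut $[1,\infty)$, and $D(1)<0$. For $x>1$ the number
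\[
-D(x+\ii0)=(e^\lambda-1)p_lx^l-(x-1)^\alpha e^{-\ii\pi\alpha}
\]
has positive imaginary part. Its argument $\vartheta(x)\in(0,\pi)$ tends to $0$ both as $x\downarrow1$ and as $x\to\infty$. Use a contour made of a large circle and the two sides of the cut, noting that $D'/D$ is integrable near $1$ and is asymptotic to $l/z$ at infinity. The argument principle shows that $D$ has exactly $l$ zeros $\rho_1,\dots,\rho_l$ off the cut, counted with multiplicity. The residue theorem gives
\[
\alpha\E e^{\lambda M_{l,n}}=\sum_{i=1}^l\rho_i^{-n}-\frac1\pi\int_1^\infty\vartheta'(x)x^{-n}dx=\sum_{i=1}^l\rho_i^{-n}-\frac n\pi\int_1^\infty\vartheta(x)x^{-n-1}dx .
\]
Since $1-D$ has positive coefficients and $D(R(\lambda))=0$, every zero satisfies $|\rho_i|\ge R(\lambda)$. Hence $\E e^{\lambda M_{l,n}}\le(l/\alpha)R(\lambda)^{-n}$. Markov's inequality and \eqref{rate} give the result for $\theta=0$.

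By \eqref{psf}, the law with parameter $\theta$ has density
\[
\alpha C_\theta\frac{\Gamma(n)\Gamma(\beta+K_n)}{\Gamma(n+\theta)\Gamma(K_n)}
\]
with respect to the law with parameter $0$. This is increasing in $K_n$ for $\theta>0$ and decreasing for $\theta<0$. On the event $M_{l,n}\ge k$ we have $k\le K_n\le n-(l-1)k$, and the inequality follows. For $n=lk$ we have $k^*=k$ and $e^{-nI_l^\alpha(1/l)}=p_l^k$, so equality is read from \eqref{psf}.
\end{proof}

We close the section by relating the deviations of $K_n$ and $M_{l,n}$, using the method of types. Let $\mathcal X=\{\mathbf x\in[0,1]^{\mathbb N}:\sum_llx_l\le1\}$, which is compact in the product topology. The map $\mathbf x\mapsto|\mathbf x|=\sum_lx_l$ is continuous on $\mathcal X$. With $0\log0=0$, set
\[
J(\mathbf x)=\sum_{l\ge1}x_l\log\frac{x_l}{|\mathbf x|p_l},\qquad H(a,b)=(a+b)\log(a+b)-a\log a-b\log b .
\]

\begin{prp}\label{joint}
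Suppose that $\theta\ge\theta_0$ and $\theta/n\to\tau\in[0,\infty)$. Then $(M_{l,n}/n)_{l\ge1}$ satisfies a large deviation principle on $\mathcal X$ with speed $n$ and continuous rate function $J(\mathbf x)+H(1,\tau)-H(|\mathbf x|,\tau/\alpha)$. For $\tau=0$ the rate function is $J$. For $0<x<1/l$ and $r=r(x)$, the minimum of $J$ over $\{x_l=x\}$ is $I_l^\alpha(x)$. It is attained only at $x_i=xp_ir^i/g(r)$, $i\ne l$, where $|\mathbf x|=x/g(r)$.
\end{prp}

\begin{proof}
We have $|\log p_l|\le C\log(l+1)$ and $x_l|\log x_l|\le4x_l\log(l+1)+(l+1)^{-2}$. So the series $\sum_lx_l\log(x_l/p_l)$ converges uniformly on $\mathcal X$, and $J$ is continuous. Let $\tilde J$ be the stated rate function. A partition of $n$ has at most $\sqrt{2n}$ nonzero counts. Stirling's formula therefore shows that \eqref{psf} equals $\exp\{-n\tilde J(\mathbf m/n)+o(n)\}$, uniformly in $\mathbf m=(m_l)$. There are $e^{O(\sqrt n)}$ possible vectors $\mathbf m$, which gives the upper bound. For the lower bound, approximate $\mathbf x$ by taking $\lfloor nx_l\rfloor$ blocks of each size $l$ and putting all remaining elements in one block.

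Let $\pi_i=p_ir^i$ for $i\ne l$ and $\pi_l=g(r)$. These numbers sum to $1$. If $x_l=x$, then
\[
J(\mathbf x)=\sum_ix_i\log\frac{x_i}{|\mathbf x|\pi_i}+\sum_iix_i\log r+x\log\frac{g(r)}{p_lr^l}\ge\log r+x\log\frac{g(r)}{p_lr^l}=I_l^\alpha(x).
\]
Equality holds exactly when $\mathbf x=|\mathbf x|\pi$ and $\sum_iix_i=1$. The first condition gives the stated point, and the second then holds because $x(l+\kappa_1(r))=1$.
\end{proof}

The large deviation principles of \cite{FH} and \cite{FF} are thus two contractions of the same principle, which also covers the pair $(K_n,M_{l,n})$. For fixed $\theta$, conditionally on $M_{l,n}\ge nx$, the ratio $K_n/n$ converges in probability to the quantity \eqref{saddle}.

\section{Conditional large deviations}

In this section $l$ is fixed and $A=\{l\}$. We write $\P^{(n)}$ and $\E^{(n)}$ for probability and expectation given an initial sample of size $n\ge1$ with $j$ blocks, of sizes $n_1,\dots,n_j$. Let $m_i$ be the number of these blocks that have size $i$. Put $u=e^\lambda$, let $D$ be as in \eqref{D}, and define
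\[
f_i(z)=(1-z)^{\alpha-i}+(u-1)w_iz^{l-i},\qquad w_i=\binom li\frac{p_l}{p_i},
\]
the second term being absent for $i>l$. Since $w_i=[z^{l-i}](1-z)^{\alpha-i}$ for $i\le l$, each $f_i$ has positive coefficients.

\begin{lem}\label{condgf}
For every real $\lambda$,
\[
\E^{(n)}\left[u^{M_{l,m}^{(n)}}\right]=\frac{m!}{(\theta+n)_{(m)}}[z^m]F_m(z),\qquad F_m=D^{-(\beta+j)}\prod_{i=1}^jf_{n_i}.
\]
\end{lem}

\begin{proof}
Consider the event that the $m$ new observations add $e_i$ elements to the $i$-th old block, for each $i$, and form $k_h$ new blocks of size $h$, for each $h$. Let $k=\sum_hk_h$. Multiplying the probabilities in \eqref{predict} and counting arrangements, we find that it has probability
\[
\frac{m!}{(\theta+n)_{(m)}}\prod_{i=1}^j\frac{(n_i-\alpha)_{(e_i)}}{e_i!}\;(\beta+j)_{(k)}\prod_h\frac{p_h^{k_h}}{k_h!}.
\]
Attach a factor $u$ to each block of final size $l$, and sum subject to $\sum_ie_i+\sum_hhk_h=m$.
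\end{proof}

We first keep the initial sample fixed. Together with Corollary \ref{BRcor}, the next theorem gives the exact asymptotics of the conditional probabilities.

\begin{thm}\label{fixed}
Fix $\theta>-\alpha$ and the initial sample. Let $m\to\infty$, $k/m^\alpha\to\infty$ and $\limsup k/m<1/l$, and put $r=r(k/m)$. Then both ratios
\[
\frac{\P^{(n)}[M_{l,m}^{(n)}=k]}{\P[M_{l,m}=k]}\qquad\text{and}\qquad\frac{\P^{(n)}[M_{l,m}^{(n)}\ge k]}{\P[M_{l,m}\ge k]}
\]
are asymptotic to
\[
m^{j-n}\,\frac{\alpha(\theta+1)_{(n-1)}}{(\beta+1)_{(j-1)}}\prod_{i=1}^j\frac{1-r}{l-(l-\alpha)r}\left\{\frac1{(1-r)^{n_i}}+\binom l{n_i}\frac1{p_{n_i}r^{n_i}}\right\}.
\]
\end{thm}

\begin{proof}
Let $b=\beta+j>0$ and $N=m-lk=k\kappa_1(r)$. Here $r$ and $1-\eta$ are bounded away from $0$. As in the second part of the proof of Theorem \ref{main}, $k\eta\to\infty$.

Write $\prod_if_{n_i}=\sum_{h=0}^ju^hQ_h(z)$, discarding the $Q_h$ that vanish identically. Each $Q_h$ is a sum of products of series of the forms $w_iz^{l-i}$ and $(1-z)^{\alpha-i}-w_iz^{l-i}$. These have nonnegative coefficients, and their logarithmic derivatives at $r$ are $O(1/s)$. So a variable $V_h$ with generating function $Q_h(rz)/Q_h(r)$ has mean $O(1/s)$.

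Expand $D^{-b}=(g-up_lz^l)^{-b}$ in powers of $u$. Lemma \ref{condgf} and \eqref{tilt} give, for $k\ge j$ and $i\ge0$,
\begin{align*}
\P^{(n)}[M_{l,m}^{(n)}=k+i]&=\frac{m!}{(\theta+n)_{(m)}}\,\frac{e^{-mI_l^\alpha(k/m)}}{g(r)^b}\sum_h\frac{(b)_{(k+i-h)}}{(k+i-h)!}\,(1-\eta)^{i-h}Q_h(r)\\
&\qquad\times\P[Y_{b+k-h}+Y_i'+V_h+l(i-h)=N],
\end{align*}
where the three variables are independent. Since $\E Y_{b+k-h}=N+O(1/s)$, Lemma \ref{est}(b) applies. For $i=0$ it yields
\[
\P^{(n)}[M_{l,m}^{(n)}=k]\sim\Gamma(\theta+n)m^{1-\theta-n}\,\frac{k^{b-1}}{\Gamma(b)g(r)^b}\,\frac{e^{-mI_l^\alpha(k/m)}}{\sqrt{2\pi k\kappa_2(r)}}\sum_h(1-\eta)^{-h}Q_h(r).
\]
The last sum is $\prod_if_{n_i}(r)$ at $u=(1-\eta)^{-1}$. For this $u$ we have $(u-1)p_lr^l=(1-r)^\alpha$, and hence
\[
f_i(r)=(1-r)^\alpha\left\{\frac1{(1-r)^i}+\binom li\frac1{p_ir^i}\right\}.
\]
Dividing by the formula of Corollary \ref{BRcor} and using \eqref{saddle} gives the first ratio.

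For each $h$, the sum over $i$ is treated as in the second case of the proof of Corollary \ref{BRcor}. The $i$-th term is $(1+o(1))(1-\eta)^i$ times the term with $i=0$, uniformly for $i\le K/\eta$, and it is always at most $Ce^{-i\eta/2}$ times that term. So the tail is asymptotic to $\P^{(n)}[M_{l,m}^{(n)}=k]/\eta$, which gives the second ratio.
\end{proof}

We now let the initial sample and $\theta$ depend on $m$. For $\gamma,b,a_1,\dots,a_l\ge0$ and $0<z<R(\lambda)$, define
\begin{align*}
\Phi(\lambda,z)&=-\log z-\gamma\log(1-z)-b\log\left(1-\frac{(e^\lambda-1)p_lz^l}{(1-z)^\alpha}\right)\\
&\qquad+\sum_{i=1}^la_i\log\left(1+(e^\lambda-1)w_iz^{l-i}(1-z)^{i-\alpha}\right).
\end{align*}

\begin{thm}\label{growing}
Let $\theta\ge\theta_0$ and the initial sample depend on $m$ in any way, and let $m\to\infty$.

\emph{(i)} Suppose that $(\theta+n)/m\to\gamma<\infty$, $(\beta+j)/m\to b$, and $m_i/m\to a_i$ for $i\le l$. Then under $\P^{(n)}$, $m^{-1}M_{l,m}^{(n)}$ satisfies a large deviation principle with speed $m$ and rate function $\sup_\lambda\{\lambda x-\Lambda(\lambda)\}$, where
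\[
\Lambda(\lambda)=\inf_{0<z<R(\lambda)}\Phi(\lambda,z)-H(1,\gamma).
\]

\emph{(ii)} Without any of these assumptions, $m^{-1}M_{l,m}^{(n)}$ satisfies under $\P^{(n)}$ the large deviation principle with speed $m$ and rate function $I_l^\alpha$ if and only if $\theta+n=o(m)$.
\end{thm}

\begin{proof}
We first show that $m^{-1}\log\E^{(n)}\exp(\lambda M_{l,m}^{(n)})\to\Lambda(\lambda)$. Fix $\lambda$ and write $R=R(\lambda)$. By Stirling's formula, $m^{-1}\log(m!/(\theta+n)_{(m)})\to-H(1,\gamma)$. For $0<z<R$ we have $m^{-1}\log F_m(z)-\log z\to\Phi(\lambda,z)$. The upper bound therefore follows from Lemma \ref{condgf} and $[z^m]F_m\le z^{-m}F_m(z)$.

For the lower bound put $\epsilon=1+\theta_0/\alpha\le\beta+j$, and write $F_m=D^{-\epsilon}\tilde F_m$. Both factors have nonnegative coefficients. The sequence $e_h=[z^h]D^{-1}$ is positive and supermultiplicative, and $D^{-1}$ has radius of convergence $R$. By Fekete's lemma, $e_h^{1/h}\to1/R$. Expanding in powers of $1-D$ and using $(\epsilon)_{(i)}/i!\ge\epsilon/i$, we get $[z^h]D^{-\epsilon}\ge\epsilon e_h/h$ for $h\ge1$. Hence
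\begin{equation}\label{fekete}
[z^h]D^{-\epsilon}\ge R^{-h}e^{-o(m)}\qquad\text{uniformly for }0\le h\le m .
\end{equation}
Fix $z\in(0,R)$. A variable with generating function $\tilde F_m(z\,\cdot)/\tilde F_m(z)$ has variance $O(m)$ and mean $m\mu(z)+o(m)$, where $\mu(z)=1+z\partial_z\Phi(\lambda,z)$. The function $\mu$ is continuous and nondecreasing, with $\mu(0+)=0$. If $\mu(z)<1$, then Chebyshev's inequality and \eqref{fekete} give
\[
\liminf\frac1m\log[z^m]F_m\ge\Phi(\lambda,z)+(1-\mu(z))\log\frac zR .
\]
Let $z$ increase to $\sup\{z<R:\mu(z)<1\}$. Then either $z\to R$ or $\mu(z)\to1$, so the last term tends to $0$. This proves the lower bound.

Next we check that $\Lambda$ is differentiable. Put $z_0=1/(1+\gamma)$. Suppose that $b>0$, which forces $\gamma\ge\alpha b>0$. The term $-b\log D$ makes the second derivative of $\Phi$ in $\log z$ positive, and it makes $\mu(z)\to\infty$ as $z\uparrow R$. The other factors of $F_m$ contribute convex increasing functions of $\log z$. So the infimum is attained at a unique nondegenerate interior point, and $\Lambda$ is smooth by the implicit function theorem. At $\lambda=0$ the minimizer is $z_0$, and
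\begin{equation}\label{slope}
\Lambda'(0)=\partial_\lambda\Phi(0,z_0)\ge bp_lz_0^l(1-z_0)^{-\alpha}>0 .
\end{equation}
Suppose instead that $b=0$. Then all the $a_i$ vanish, and $\Phi=-\log z-\gamma\log(1-z)$ is evaluated at $z=\min(R(\lambda),z_0)$. If $\gamma=0$, then $\Lambda=-\log R$. This is differentiable, also at $0$, because $1-R(\lambda)\sim(p_l\lambda)^{1/\alpha}$ as $\lambda\downarrow0$. If $\gamma>0$, then $\Lambda$ vanishes up to the point $\lambda_c>0$ where $R(\lambda_c)=z_0$. It is differentiable there because $\partial_z\Phi=0$ at $z_0$. In all cases $\Lambda$ is finite and differentiable on $\mathbb R$, and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives (i).

We turn to (ii). If $\theta+n=o(m)$, then (i) applies with all limits equal to zero, and $\Lambda=-\log R$. Conversely, assume that the principle holds with rate function $I_l^\alpha$, and that $(\theta+n)/m\to\gamma\in(0,\infty]$ along a subsequence.

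If $\gamma<\infty$, then (i) applies along a further subsequence. Uniqueness of the rate function and convex duality give $\Lambda=-\log R$. But $-\log R$ has derivative zero at $0$ and is positive on $(0,\infty)$. This contradicts \eqref{slope} if $b>0$, and $\lambda_c>0$ if $b=0$.

Let $\gamma=\infty$. Each new observation changes the number of blocks of size $l$ by at most one. Write $M_{l,m}^{(n)}=m_l+U^+-U^-$, where $U^+$ and $U^-$ count the increases and the decreases. Since $I_l^\alpha$ vanishes only at $0$, we have $M_{l,m}^{(n)}/m\to0$ in probability. In particular $m_l\le2m$ for large $m$. By \eqref{predict}, each step is then a decrease with conditional probability at most $3lm/(\theta+n)\to0$. Hence $U^-/m\to0$ in probability, and consequently $m_l/m\to0$ and $U^+/m\to0$ in probability. Again by \eqref{predict}, the conditional probability of an increase differs from its value at the first step by $O(m/(\theta+n))$ throughout the $m$ steps. As $U^+/m\to0$, it must be $o(1)$ uniformly. Comparison with a binomial variable gives $m^{-1}\log\P^{(n)}[M_{l,m}^{(n)}>mx]\to-\infty$ for every $x>0$. This contradicts the finiteness of $I_l^\alpha$ on $(0,1/l)$.
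\end{proof}

Theorem \ref{growing} confirms the conjecture in \cite[Section 3]{FF} that a growing initial sample alters the large deviations, and it identifies the growth required. For fixed $\theta$, no initial sample of size $o(m)$ changes the rate function, and every initial sample of size at least proportional to $m$ does. The case $n=1$ is the unconditional model with large $\theta$, studied for $\alpha=0$ by Feng \cite{Feng}.

\section{Discussion}

In \cite{FF} the posterior probability $\P^{(n)}[M_{l,m}^{(n)}\ge k]$ is approximated by $\exp\{-mI_l^\alpha(k/m)\}$, which does not involve the data. By Corollary \ref{BRcor} and Theorem \ref{fixed}, for a fixed initial sample and $k/m$ in a compact subset of $(0,1/l)$,
\[
\P^{(n)}[M_{l,m}^{(n)}\ge k]\asymp m^{\theta/\alpha-\theta-1/2-(n-j)}\,e^{-mI_l^\alpha(k/m)},
\]
and those results also give the constant. Each observation in the initial sample that repeats an earlier species thus costs a factor of order $1/m$. For the non-normalized Mastigamoeba library analysed in \cite{FF}, $n=715$ and $j=460$, so this factor is $m^{-255}$. When the additional sample is only a few times larger than the initial one, the relevant limit is that of Theorem \ref{growing}(i). There the data enter the rate function itself, through $n$, $j$ and $m_1,\dots,m_l$.

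We end with the limits of these results. The parameter $\alpha$ is fixed throughout, and we give no rate for the relative error in Theorem \ref{main}. The point probabilities are uniform in $\theta$, but the tail formula of Corollary \ref{BRcor} is proved for fixed $\theta$. For a growing initial sample we obtain logarithmic asymptotics only.

\begin{thebibliography}{99}

\bibitem{BR}
\textsc{Bahadur, R.R. and Ranga Rao, R.} (1960). On deviations of the sample mean. \textit{Ann. Math. Statist.}, \textbf{31}, 1015--1027.

\bibitem{BKW}
\textsc{Banderier, C., Kuba, M. and Wallner, M.} (2024). Phase transitions of composition schemes: Mittag-Leffler and mixed Poisson distributions. \textit{Ann. Appl. Probab.}, \textbf{34}. arXiv:2103.03751.

\bibitem{BCDF}
\textsc{Bercu, B., Contardi, C., Dolera, E. and Favaro, S.} (2026). A central limit theorem for the Ewens--Pitman random partition in the large-$\theta$ regime via a martingale approach. arXiv:2601.18935.

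\bibitem{BF}
\textsc{Bercu, B. and Favaro, S.} (2025). A new look on large deviations and concentration inequalities for the Ewens--Pitman model. arXiv:2503.06783.

\bibitem{DZ}
\textsc{Dembo, A. and Zeitouni, O.} (1998). \textit{Large deviations techniques and applications}. Springer, New York.

\bibitem{FF}
\textsc{Favaro, S. and Feng, S.} (2015). Large deviation principles for the Ewens--Pitman sampling model. \textit{Electron. J. Probab.}, \textbf{20}, no.~40. Notation and section numbers refer to the June 2014 version, arXiv:1406.7382.

\bibitem{FFG}
\textsc{Favaro, S., Feng, S. and Gao, F.} (2018). Moderate deviations for Ewens--Pitman sampling models. \textit{Sankhya A}, \textbf{80}, 330--341.

\bibitem{FLP}
\textsc{Favaro, S., Lijoi, A. and Pr\"unster, I.} (2013). Conditional formulae for Gibbs-type exchangeable random partitions. \textit{Ann. Appl. Probab.}, \textbf{23}, 1721--1754.

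\bibitem{Feng}
\textsc{Feng, S.} (2007). Large deviations associated with Poisson--Dirichlet distribution and Ewens sampling formula. \textit{Ann. Appl. Probab.}, \textbf{17}, 1570--1595.

\bibitem{FH}
\textsc{Feng, S. and Hoppe, F.M.} (1998). Large deviation principles for some random combinatorial structures in population genetics and Brownian motion. \textit{Ann. Appl. Probab.}, \textbf{8}, 975--994.

\bibitem{FS}
\textsc{Flajolet, P. and Sedgewick, R.} (2009). \textit{Analytic combinatorics}. Cambridge University Press.

\bibitem{GW}
\textsc{Garza, J. and Wang, Y.} (2026). Second-order fluctuations for a phase transition in random partitions. arXiv:2607.01946.

\bibitem{KP}
\textsc{Kuba, M. and Panholzer, A.} (2016). On moment sequences and mixed Poisson distributions. \textit{Probab. Surv.}, \textbf{13}, 89--155.

\bibitem{MS}
\textsc{Maller, R. and Shemehsavar, S.} (2026). Limit theorems for the Pitman--Yor frequency spectrum. arXiv:2607.23401.

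\bibitem{PZ}
\textsc{Peng, Z. and Zhou, Y.} (2025). Precise deviations for the Ewens--Pitman model. arXiv:2512.12323.

\bibitem{Pit95}
\textsc{Pitman, J.} (1995). Exchangeable and partially exchangeable random partitions. \textit{Probab. Theory Related Fields}, \textbf{102}, 145--158.

\bibitem{Pit06}
\textsc{Pitman, J.} (2006). \textit{Combinatorial stochastic processes}. Lecture Notes in Mathematics 1875, Springer.

\end{thebibliography}
\end{document}
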